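# The critical characteristic for lifting covers of curves with bounded ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a smooth projective curve $X$ in characteristic $p$, with all ramification groups $G_{P,m+1}$ trivial. For $m=1$, Cornelissen and Mézard showed that the versal equivariant deformation ring has characteristic $0$ or $p$. For arbitrary $m$, we prove that its characteristic is $0$ or $p^n$ with $n=O(m\log^2m)$, independently of $X$ and $G$. For odd $p$, this bound is optimal up to a power of $\log m$.

**Résumé.** Pour une action de conducteur au plus $m$, l'anneau versel est de caractéristique nulle ou $p^n$ avec $n=O(m\log^2m)$. Si $p$ est impair, cette borne est optimale à une puissance de $\log m$ près.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$ and $W=W(k)$ its ring of Witt vectors. Consider a smooth projective connected curve $X$ over $k$ and a finite group $G\subset\operatorname{Aut}_kX$. A lifting of $(X,G)$ to a complete noetherian local $W$-algebra $A$ with residue field $k$ is a smooth proper $A$-curve with a $G$-action whose special fibre is $(X,G)$. Tame actions always lift to characteristic zero. For wild actions the answer depends on more than the group.

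**Example.** Let $p$ be odd and $G=(\mathbf Z/p)^2$. The action of $G$ on $\mathbf P^1$ by translations does not lift to characteristic zero, where $\mathrm{PGL}_2$ has no such subgroup. Some more deeply ramified actions of the same group do lift [Mat].

How far can an action be lifted without lifting to characteristic zero? This is measured by the characteristic $\nu(X,G)$ of the versal deformation ring $R(X,G)$. It is $0$ if $(X,G)$ lifts to characteristic zero. Otherwise it is the largest characteristic of a ring to which $(X,G)$ lifts.

For $P\in X$ with uniformizer $z$, put $G_{P,i}=\{\sigma\in G_P:\operatorname{ord}_P(\sigma z-z)>i\}$. The action has *conductor at most $m$* if $G_{P,m+1}=1$ for all $P$. Let $n_p(m)$ be the supremum of the integers $n$ such that $\nu(X,G)=p^n$ for some $k$ and some $(X,G)$ of conductor at most $m$. Cornelissen and Mézard [CM] proved that $\nu(X,G)\in\{0,p\}$ for weakly ramified actions; in other words, $n_p(1)=1$. We extend this dichotomy to all actions.

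**Theorem 1.1.** *Let $m\ge1$ and $r_m=2+\lfloor\log_p(m^2+m)\rfloor$.*

a. *If $(X,G)$ has conductor at most $m$, then either it lifts to characteristic zero, or $R(X,G)$ is killed by $p^{2r_m(mr_m+1)}$.*

b. *Let $p$ be odd. There is a constant $C=C(p)$ such that, for all large $m$, some pair $(X,G)$ of conductor at most $m$, with $G$ elementary abelian, has $\nu(X,G)=p^n$ with $n\ge m/(\log m)^C$.*

Thus $n_p(m)$ is always finite, and for odd $p$
$$\frac m{(\log m)^C}\ \le\ n_p(m)\ \ll\ m(\log m)^2\qquad(m\to\infty).$$
In particular $n_p(m)=m^{1+o(1)}$.

Section 2 reduces the theorem to a local statement, which is proved in Section 3. Section 4 contains consequences, the relation to earlier work, and the questions that remain open.

## 2. From global to local

A *local action* is a finite subgroup $G\subset\operatorname{Aut}_kk[[z]]$. Put $\Theta=k[[z]]\frac d{dz}$. By Bertin and Mézard [BM], the deformations of a local action have a versal ring $R_G$, which is a quotient of a power series ring over $W$ in $\dim_kH^1(G,\Theta)$ variables. If $P_1,\dots,P_j$ represent the orbits of ramification points of $(X,G)$, then $R(X,G)$ is a power series ring over
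$$R_{G_{P_1}}\widehat\otimes\cdots\widehat\otimes R_{G_{P_j}}$$
([BM], Corollaire 3.3.5).

We use two standard facts. A subgroup $H\subset G$ gives a homomorphism $R_H\to R_G$. A complete noetherian local $W$-algebra with residue field $k$ has characteristic zero if and only if it admits a local homomorphism to a discrete valuation ring $V$ finite over $W$.

**Theorem 2.1.**

a. *For a local action of conductor at most $m$, the ring $R_G$ has characteristic zero or is killed by $p^{2r_m(mr_m+1)}$.*

b. *For $p$ odd and $m$ large, there is an elementary abelian local action of conductor at most $m$ such that $R_G$ has characteristic $p^n$ with $n\ge m/(\log m)^C$.*

Part a implies Theorem 1.1a, since a completed tensor product of rings of characteristic zero again has a $V$-point. The actions in part b come from Artin–Schreier covers of $\mathbf P^1$ with a single ramification point, so part b implies Theorem 1.1b.

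## 3. Local study

### 3.1. The upper bound

The first lemma adapts Maranda's argument for integral representations [Mar].

**Lemma 3.1.** *Let $V$ be a discrete valuation ring finite over $W$, and $\mathfrak a$ an ideal not containing $|G|^2$. A local action that lifts to $V/\mathfrak a$ lifts to $V$.*

*Proof.* Put $\Theta_V=V[[z]]\frac d{dz}$ and $\mathfrak b=|G|^{-1}\mathfrak a$. Lift the automorphisms arbitrarily to $V[[z]]$. Their failure to form an action is a $2$-cocycle $c$ with values in $\mathfrak a\Theta_V/\mathfrak a^2\Theta_V$. Write $|G|c=\partial c'$. The cochain $c'/|G|$ has values in $\mathfrak b\Theta_V$, and correcting by it gives an action modulo $\mathfrak b^2$. Since $\mathfrak b^2\subsetneq\mathfrak a$, we can repeat this, and the corrections converge. ∎

**Lemma 3.2.** *If the action has conductor at most $m$ and its Sylow $p$-subgroup has order $p^r$, then $\dim_kH^1(G,\Theta)\le rm$.*

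*Proof.* We may assume that $G$ is a $p$-group. We prove the bound for every free $k[[z]]$-module $M$ of rank one with a semilinear action.

Let $Z$ be central of order $p$, and write $k[[z]]^Z=k[[t]]$. The module $M$ contains a free $k[[t]][Z]$-module of finite codimension. Hence $\dim H^1(Z,M)=\dim M^Z/\operatorname{Tr}M$. The different has exponent at most $(m+1)(p-1)$, so $t^m\in\operatorname{Tr}k[[z]]$. As $M^Z$ is free of rank one over $k[[t]]$, we get $\dim H^1(Z,M)\le m$.

The action of $G/Z$ on $k[[t]]$ has conductor at most $m$ ([Se], IV, Proposition 3). Inflation–restriction and induction finish the proof. ∎

**Proposition 3.3.** *Under the same hypotheses, if the action does not lift to characteristic zero, then $R_G$ is killed by $p^{2r(rm+1)}$.*

*Proof.* Write $R_G=S/I$ with $S$ a power series ring over $W$ of dimension $d\le rm+1$, and put $f=p^{2r}$.

Suppose that $f$ is not integral over $I$. Then the ideal $(\mathfrak m_S,I/f)$ of the domain $S[I/f]$ is proper, because an expression of $1$ in it would be an equation of integral dependence. The completion at this ideal has residue field $k$ and characteristic zero. So there is a local homomorphism $S\to V$ with $IV\subset f\mathfrak m_V$. The action lifts to $V/IV$, hence to $V$ by Lemma 3.1, a contradiction.

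Therefore $f\in\overline I$. The Briançon–Skoda theorem of Lipman and Sathaye [LS] gives $\overline{I^d}\subset I$ in a regular local ring of dimension $d$. Hence $f^d\in I$. ∎

*Proof of Theorem 2.1a.* Suppose that a nontrivial $p$-group $H$ of conductor at most $m$ lifts to characteristic zero. A central element of order $p$ has between $1$ and $m+1$ fixed points in the open unit disc, and $H$ permutes them. The stabilizer of such a point is cyclic, say of order $p^j$ with generator $\sigma$. In characteristic $p$, the identity $\sigma^{p^i}-1=(\sigma-1)^{p^i}$ shows that $\sigma^{p^i}\in H_{p^i}$, whence $p^{j-1}\le m$. So $|H|\le pm(m+1)<p^{r_m}$.

If $r\le r_m$, apply Proposition 3.3 to $G$. Otherwise apply it to a subgroup of order $p^{r_m}$, which cannot lift. ∎

### 3.2. A family of Artin–Schreier actions

From now on $p$ is odd. We construct a family whose generic member does not lift to characteristic zero (§3.3), but whose liftable members lie on no hypersurface of moderate degree (§§3.4–3.5). If a small power of $p$ vanished at the generic member, linear algebra would produce such a hypersurface (§§3.6–3.7).

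**Constants.** Let $\ell$ be a large integer, $\kappa=20p\ell$ and $T=p^\kappa$. Let $r$ be a multiple of $\kappa$ with $p^{\ell-5}\le r\le p^{\ell-3}$. Then $r^{60}\le T\le r^{O(1)}$. Put
$$q=p^r,\qquad h=q/p,\qquad L=\frac{q-1}{p-1},\qquad K=q/T^5.$$
Let $\mathcal I$ be the set of $l\in[0,r)$ such that the remainder of $l+1$ modulo $\kappa$ lies in $[3\ell,\kappa-3\ell)$. Put
$$r'=|\mathcal I|=r\Big(1-\frac3{10p}\Big),\qquad s=2r-r'.$$
Then $s-\lfloor s/p\rfloor\le r'$. All inequalities below are meant for large $\ell$, and implied constants depend only on $p$. Note that $s$ and $K$ are $o(q)$.

**Dual bases.** Let $G=(\mathbf F_q,+)$, with a fixed $\mathbf F_p$-basis. A *transversal* is a set $S\subset G$ consisting of one nonzero vector from each of the $L$ lines. For a ring $A$ of characteristic $p$, identify both $G\otimes A$ and $\operatorname{Hom}(G,A)$ with $A^r$. We write $Q_v=\langle v,Q\rangle$, and take $p$-th powers coordinatewise.

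Let $Q$ be an injective additive map from $G$ to a field. The Moore determinant of $Q,Q^p,\dots,Q^{p^{r-1}}$ is a nonzero constant times $\prod_{v\in S}Q_v$. Let $\omega_0,\dots,\omega_{r-1}$ be the dual basis: $\langle\omega_j,Q^{p^i}\rangle=\delta_{ij}$. For a nonzero linear form $\chi$ on $G$,
$$\chi(\omega_{r-1})=\prod_{\chi(w)=1}Q_w^{-1}.\tag{1}$$
To see this, apply the monic additive polynomial $\prod_{\chi(w)=0}(Y+Q_w)$ to $Q$ and pair with $\omega_{r-1}$.

Suppose that $Q$ depends on $t$, and that $t_v$ is a simple zero of the Moore determinant at which $Q_v$ vanishes. Each $\omega_j$ has at most a simple pole there. Its residue is orthogonal to all $Q(t_v)^{p^i}$, so it is a multiple of $v$. By (1),
$$\operatorname{res}_{t_v}\omega_{r-1}=\varrho_vv,\qquad\varrho_v^{-1}=Q_v'(t_v)\prod_{0\ne w\in G/\mathbf F_pv}Q_w(t_v).\tag{2}$$

**The family.** Let $k_0$ be an algebraic closure of $\mathbf F_q((\tau))$. For parameters $\xi=(\xi_l)_{l\in\mathcal I}$ and $\xi'=(\xi'_l)_{l\in\mathcal I}$, define additive maps $a=a(\xi)$ and $c=c(\xi')$ by
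$$a_v=(v+\tau v^T)^p+\sum_l\xi_lv^{p^l},\qquad c_v=v+\tau v^T+\sum_l\xi'_lv^{p^l}.$$
Choose the following data, with all free coefficients algebraically independent over $k_0$:

- a vector $A(t)$ of $r$ polynomials of degree $q$, divisible by $t^2$;
- polynomials $\eta_{i,j}(t)$ of degree $q$, for $1\le i<p$ and $0\le j<r$, with $\eta_{i,r-1}$ divisible by $t^{h-h/p}$ when $i\ge2$;
- a polar part $\psi^\circ=\sum_{i=0}^s\psi^\circ_it^{-i-1}$.

Let $k$ be an algebraic closure of the field they generate over $k_0$. Put $\eta=\eta_{1,r-1}$ and $\phi_j=\sum_it^i\eta_{i,j}^p$, and define
$$F(Q,\psi)=\sum_{j=0}^{r-1}\phi_j\omega_j^p+t^2\psi^p\omega_0^p,\qquad f_\xi=F\big(a(\xi)t+A,\psi^\circ\big).$$

If $a(\xi)$ is injective, the vectors $t^{p^j}\omega_j$ form a basis of $k[[t]]^r$. By (1), every $\chi(f_\xi)$ then has a pole of order exactly $q-1$. So the equation $w^p-w=f_\xi$ defines a local action of $G$ with the single jump $q-1$. The *generic member* is the one over $k'=\overline{k(\xi)}$, with $\xi$ indeterminate.

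### 3.3. The generic member does not lift

**Proposition 3.4.** *The generic member does not lift to characteristic zero.*

*Proof.* Every Artin–Schreier class has a unique *reduced form*: a vector of polynomials in $t^{-1}$ involving only exponents prime to $p$. We count the transcendence degree over $k_0$ of its coefficients.

**Liftable classes.** Suppose that a class with the single jump $q-1$ lifts. By §2, the cover of $\mathbf P^1$ defined by its reduced form lifts to a cover of $\mathbf P^1_V$. By Riemann–Hurwitz, each of its $L$ quotients of degree $p$ has $q$ branch points in characteristic zero. A branch point ramifies in exactly $h$ of these quotients. So there are $pL$ branch points in all.

The generic fibre is therefore defined over an algebraically closed field $E$ of transcendence degree at most $pL$ over $\mathbf Q$. The genus is at least $2$, so by existence and uniqueness of stable models the smooth model descends to the valuation ring of $E$. So does its quotient map to the $t$-line. Hence the reduced form has coefficients in the residue field of $E$, and has transcendence degree at most $pL$.

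**The generic member.** Write $f_\xi=\sum_{i=1}^{p-1}t^i\Omega_i^p$, where $\Omega_i=\sum_j\eta_{i,j}\omega_j$, with $\psi^\circ\omega_0$ added when $i=2$. The reduced form is $f=\sum t^i(\Omega_i^-)^p$, where the minus sign denotes the polar part.

Write $Q=tU$ and $U=\sum_{i<q}U_it^i$. Then $U$ has transcendence degree $rq-(r-r')$. Over $k_0(U)$, the element $\Omega_1^-$ is generic in a vector space of dimension $\sum p^j=L$. Conversely, we have
$$\langle t^h\Omega_1^-,U^{p^j}\rangle\equiv0\pmod{t^{h-p^j}}.$$
Let $\alpha$ be the leading coefficient of $\Omega_1$. For $i<p^{r-1-j}-1$, this congruence determines $\langle\alpha^{1/p^j},U_i\rangle$ algebraically from $\Omega_1^-$ and $U_0,\dots,U_{i-1}$. The vectors $\alpha^{1/p^j}$ are linearly independent by (1). So $U$ has transcendence degree at most $rq-(L-r)$ over $k_0(\Omega_1^-)$. It follows that $\Omega_1^-$ has transcendence degree at least $2L-s$.

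Put $h'=h-h/p$. Over $k_0(U,\Omega_1^-)$, the other $\Omega_i^-$ have transcendence degree $(p-2)(L-h')+s+1$. Altogether, $f$ has transcendence degree at least $pL+1-(p-2)h'$.

**Change of coordinate.** The first coordinate $f_1$ of $f$ contains none of the $(p-2)h'$ monomials $t^{-i}$ with $h<i<q$ and $i\not\equiv0,-1\pmod p$. Let $\varphi$ be a linear combination of them with new indeterminate coefficients. Since $p\nmid q-1$, a substitution $t\mapsto t+O(t^2)$ carries $f_1$ to $f_1+\varphi$. It is defined over the field generated by the coefficients of $f_1$ and $\varphi$.

Apply this substitution to $f$. From the new reduced form one recovers $f_1$ and $\varphi$, then the substitution, then $f$. So the new reduced form has transcendence degree at least $pL+1$, and does not lift. It defines the same local action as $f$. ∎

### 3.4. The moment equations

Take $Q=at-c$. Call $(\xi,\xi')$ *admissible* if $a$ is injective and the zeros $c_v/a_v$ are distinct for distinct lines. For a transversal $S$, with $\varrho_v$ as in (2), put
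$$\mu_i(\xi,\xi')=\sum_{v\in S}a_v\varrho_v^2(c_v/a_v)^i.$$
Each term is homogeneous of degree $-1$ in $v$, so $\mu_i$ depends on $S$.

Let $\Sigma\subset k^{\mathcal I}$ be the set of $\xi$ for which there are $S$ and $\xi'$ such that $(\xi,\xi')$ is admissible and, at this point,
$$\mu_0=\dots=\mu_{s-1}=0,\qquad\mu_s\ne0,\qquad\operatorname{rank}\frac{\partial(\mu_0,\dots,\mu_{s-1})}{\partial(\xi,\xi')}=s.\tag{3}$$

Put $\widehat S(\alpha)=\sum_{v\in S}v^{\alpha h}$ for $\alpha\in\mathbf Z/(q-1)$. Then $\widehat S(p\alpha)=\widehat S(\alpha)^p$. An *orbit* will mean an orbit under multiplication by $p$. The next lemma uses the Fourier argument of Alon, Linial and Meshulam [ALM].

**Lemma 3.5.** *Consider at most $L/(rT)$ exponents $\alpha\equiv-1\pmod{p-1}$, lying in distinct orbits. Assign to each a value in $\mathbf F_q$, equal to $0$ if its orbit has length less than $r$. Then $\widehat S$ takes these values for some transversal $S$.*

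*Proof.* Let $\gamma$ generate $\mathbf F_q^*$. The element $\theta=(\gamma^{\alpha h})_\alpha$ generates the algebra $\prod_\alpha\mathbf F_p(\gamma^{\alpha h})$, whose dimension $D$ is at most $L/T$. Any $D$ consecutive powers of $\theta$ form a basis, so $1,\theta,\dots,\theta^{L-1}$ contain $T$ disjoint bases.

Take $S=\{\zeta_j^{-1}\gamma^j:0\le j<L\}$ with $\zeta_j\in\mathbf F_p^*$ independent and uniformly distributed. Then $(\widehat S(\alpha))_\alpha=\sum\zeta_j\theta^j$. Suppose a linear form is nonzero on $w_i$ members of the $i$-th basis. The corresponding Fourier coefficient of this random vector has modulus at most
$$2^{-\sum w_i}\le\frac1T\sum_i2^{-Tw_i}.$$
The sum over all nonzero linear forms is at most $(1+(p-1)2^{-T})^D-1<1$. Hence every value has positive probability. ∎

**Proposition 3.6.** *A nonzero polynomial $\Psi\in k[\xi]$ vanishing on $\Sigma$ satisfies $\log_2\deg\Psi\ge q/(2T^4)$.*

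*Proof.* We look for solutions with coordinates in $\tau\mathbf F_q[[\tau]]$. Such points are admissible, as one sees modulo $\tau$.

**Expansion of the moments.** Multiply all $\mu_i$ by the unit $\Pi^2$, where $\Pi=\prod_{w\ne0}(w+\tau w^T)$. Let $\Gamma_i\in\mathbf F_q[[\tau,\xi,\xi']]$ be the resulting term for $v=1$.

If $\xi=\xi'=0$, then $a=c^p$, and (2) gives $\varrho_v^{-1}=-\Pi c_v^{p-(p-1)h}$. Therefore
$$\Gamma_i(\tau,0,0)=(1+\tau)^{2(p-1)h-p-(p-1)i}.\tag{4}$$
If $\tau=0$, put $y=w^p-w$. To first order,
$$Q_w(c_1/a_1)=y+\sum_l(\xi_l-\xi_l')(y^p+\dots+y^{p^{l-1}}).$$
As $w$ runs through $G/\mathbf F_p$, the element $y$ runs through a hyperplane. For $1\le j\le r-2$, the function $y^{p^j-1}$ has degree less than $(p-1)(r-1)$ in the coordinates of $y$, so its sum over that hyperplane is zero. The product in (2) is thus constant to first order, and
$$\Gamma_i(0,\xi,\xi')=1+\sum_l\big(i\xi_l'-(i+1)\xi_l\big)+\text{terms of degree}\ge2.\tag{5}$$

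Put $b_i=(p-1)^2+1+p(p-1)i$. For $i\le s$ we have $p\nmid b_i$ and $p+b_i<p^\ell$. Replacing $(a_w,c_w)$ by $(a_{vw}/v^p,c_{vw}/v)$ shows that the term for $v$ equals
$$v^{-b_ih}\,\Gamma_i\big(\tau v^{T-1},\ \xi_lv^{p^l-p},\ \xi'_lv^{p^l-1}\big).$$
Define
$$\alpha(i,j)=pj(T-1)-b_i,\qquad\alpha(i,j,l)=\alpha(i,j)+p^{l+1}-p.$$
These exponents are $\equiv-1\pmod{p-1}$. The coefficients of $\tau^j$, $\tau^j\xi_l'$ and $\tau^j\xi_l$ in $\mu_i$ are the corresponding coefficients of $\Gamma_i$, multiplied respectively by
$$\widehat S(\alpha(i,j)),\qquad\widehat S(\alpha(i,j,l)),\qquad\widehat S(\alpha(i+1,j,l)).$$

**Separation of the orbits.** Put $d=q/T^3$. We prescribe $\widehat S$ on three kinds of exponents:

(A) $\alpha(i,j)$ with $i<s$ and $j<2d$;

(B) $\alpha(i,j,l)$ with $i\le s$, $j<d$ and $l\in\mathcal I$;

(C) $\alpha(s,0)$.

There are at most $4r^2d\le L/(rT)$ of them.

Let $N\in\{\kappa,r\}$. Consider modulo $p^N-1$ the numbers $-b$ and $p^j-b$, where $0<b<p^\ell$, $p\nmid b$ and $3\ell\le j\le N-3\ell$. They lie in distinct orbits, each of length $N$. Indeed, regard their base-$p$ digits as a cyclic word. The word of $p^j-b$ has a unique run of more than $\ell$ zeros, which ends at the top digit. The word of $-b$ has no such run, and its longest run of digits $p-1$ ends at the top digit. So the cyclic word determines the position of the top digit.

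The case $N=\kappa$ shows that exponents of different kinds lie in different orbits. The case $N=r$ shows that the $\alpha(i,0,l)$ and $\alpha(s,0)$ lie in distinct orbits of length $r$.

Put $\sigma=r/\kappa$. Let $\mathcal J$ be the set of $j$ for which the base-$T$ expansion $pj=\sum_{i=0}^{\sigma-3}\delta_iT^i$ satisfies
$$\delta_0=0,\qquad p\le\delta_{\sigma-3}<2p,\qquad\delta_{i-1}-\delta_i\not\equiv0,1\pmod T\quad(1\le i\le\sigma-3).$$
Then $\mathcal J\subset[d,2d)$ and $|\mathcal J|\ge(T-2)^{\sigma-4}\ge q/(2T^4)$. For $j\in\mathcal J$, subtraction with borrows shows that exactly one of the $\sigma$ base-$T$ digits of $\alpha(i,j)$ is zero, namely the top one.

Suppose that $p^u\alpha(i,j)\equiv\alpha(i',j')$, with $j\in\mathcal J$ and both exponents of kind (A). Reduction modulo $T-1$ gives $i'=i$ and $\kappa\mid u$, so the base-$T$ digits are merely rotated. If $j'=0$, then $\alpha(i,j')$ has no zero digit, which is impossible. If $j'>0$, its top digit is zero, so the rotation is trivial. Thus for $j\in\mathcal J$ the orbit of $\alpha(i,j)$ has length $r$ and contains no other exponent of our list.

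**Construction of solutions.** Put $u_i=(\widehat S(\alpha(i,0,l)))_l\in\mathbf F_q^{r'}$. Fix values for these vectors such that the $u_i$ with $1\le i\le s$ and $p\nmid i$ are linearly independent. This is possible because $s-\lfloor s/p\rfloor\le r'$. By (5), the Jacobian matrix in (3) has rows $(-(i+1)u_{i+1},\,iu_i)$ modulo $\tau$. These are independent, since $p$ never divides both $i$ and $i+1$.

Prescribe $\widehat S(\alpha(s,0))=1$, so that $\mu_s$ is a unit. Leave the values $\widehat S(\alpha(i,j))$, for $i<s$ and $j\in\mathcal J$, at our disposal. Prescribe $0$ on all remaining orbits meeting the list. The linear part of $(\mu_i)_{i<s}$ in $(\xi,\xi')$ is then fixed modulo $\tau^d$. Lift it and complete it to a matrix $H\in\mathrm{GL}_{2r'}(\mathbf F_q[[\tau]])$.

For $j\in\mathcal J$ we have $p^\ell\mid j$ and $j<h$. Since $0<p+(p-1)i\le p^\ell$, the coefficient of $\tau^j$ in (4) is $\pm1$. Now take any vector
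$$\beta=\sum_{j\in\mathcal J}\beta_j\tau^j,\qquad\beta_j\in\{0,1\}^{2r'}.$$
By Lemma 3.5, we can choose $S$ so that, modulo $\tau^{2d}$, the $-\mu_i(0,0)$ for $i<s$ are the first $s$ coordinates of $\beta$. Hensel's lemma gives a solution of (3) with $H(\xi,\xi')\equiv\beta\pmod{\tau^{2d}}$.

**The degree.** Expanding in a basis of $k$ over $\mathbf F_q((\tau))$, we may assume that $\Psi$ has coefficients in $\mathbf F_q((\tau))$. Regard it as a polynomial in the coordinates $H(\xi,\xi')$. It has a zero in each of the balls $\beta+\tau^{2d}\mathbf F_q[[\tau]]^{2r'}$.

To a ball $\beta+\tau^j\mathbf F_q[[\tau]]^{2r'}$ attach the reduction modulo $\tau$ of $\Psi(\beta+\tau^jY)$, divided by its content. Call the degree of this polynomial the degree of the ball. By Taylor's formula, the sub-ball at $b\in\mathbf F_q^{2r'}$ has degree at most the multiplicity of this polynomial at $b$.

The multiplicities of a nonzero polynomial of degree $D$ on $\{0,1\}^N$ sum to at most $2^{N-1}D$ (the Schwartz–Zippel lemma with multiplicities, [DKSS]). So at each level $j\in\mathcal J$ we can choose $\beta_j$ to reduce the degree by at least half. At the other levels the degree does not increase. The final ball contains a zero, so its degree is at least $1$. Hence $\deg\Psi\ge2^{|\mathcal J|}$. ∎

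### 3.5. The members that lift

Put $M=2h-s-2$ and $e=(p-1)M$. Then $\frac43q-o(q)\le e<2q$.

**Proposition 3.7.** *For $\xi\in\Sigma$, the action defined by $f_\xi$ lifts to a discrete valuation ring $\mathcal O$ of ramification index $e$ over $W$.*

*Proof.* Fix $S$ and $\xi'$ as in (3). We first work over $k[[\pi]]$, and write val for the $\pi$-adic valuation on $k((t))((\pi))$.

**Splitting the branch point.** For $(\tilde\xi,\tilde\xi')\equiv(\xi,\xi')\pmod\pi$, put
$$Q=-\pi c(\tilde\xi')+a(\tilde\xi)t+A.$$
Each $Q_v$ has one zero $t_v$ in the open unit disc, and $t_v\equiv\pi c_v/a_v\pmod{\pi^2}$. Rescaling $t$ by $\pi$ shows that $\operatorname{res}_{t_v}\omega_j$ has valuation at least $1-p^j$.

Put $\Omega_1=\sum_j\eta_{1,j}\omega_j$, and write its residues as $\rho_vv$. Then $\pi^{h-1}\rho_v\equiv\eta(0)\varrho_v\pmod\pi$, with $\varrho_v$ as in §3.4. For $u\in k^*$, put $\lambda=u\pi^M$ and
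$$\psi=-\frac\lambda2\sum_{v\in S}\frac{Q_v'(t_v)\rho_v^2}{t-t_v}=\sum_{i\ge0}\psi_it^{-i-1}.$$
Then $\psi_i=-\frac u2\pi^{i-s}\tilde\mu_i$. Here $\tilde\mu_i$ is a power series in $\pi$, $\tilde\xi-\xi$ and $\tilde\xi'-\xi'$ that reduces to $\eta(0)^2\mu_i$ at $\pi=0$.

Since $\mu_s\ne0$, we can choose $u$ with $\psi_s\equiv\psi_s^\circ\pmod\pi$. By (3) and Hensel's lemma, we can then choose $(\tilde\xi,\tilde\xi')$ with $\psi_i=\psi_i^\circ$ for all $i<s$. Thus
$$\psi\equiv\psi^\circ\pmod\pi,\qquad\operatorname{val}\psi_i\ge i-s.\tag{6}$$
In particular $F=F(Q,\psi)$ is integral and reduces to $f_\xi$.

**The quadratic term.** Put
$$\Xi=-\frac\lambda2\sum_{v\in S}\frac{\rho_v^2\,v}{(t-t_v)^2}.$$
We have $\operatorname{val}(\lambda\rho_v^2)=-s$. Pairing with the $Q^{p^j}$ gives $\Xi=\psi\omega_0+\sum_j\epsilon_j\omega_j$, with polynomials $\epsilon_0\in\pi^{-s}k[[\pi]][t]$ and $\epsilon_j\in\pi^{-s}(\pi,t)^{p^j-2}$ for $j\ge1$. Put
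$$\Omega_2=\sum_j(\eta_{2,j}-\epsilon_j)\omega_j,\qquad\Omega_i=\sum_j\eta_{i,j}\omega_j\quad(i\ge3).$$
Then $F=\sum_it^i\Omega_i^p+t^2\Xi^p$.

Write the residues of $\Omega_i$ as $\rho_{v,i}v$. For $i\ge2$ we have $\operatorname{val}\rho_{v,i}\ge1-h/p$. This follows from the divisibility imposed on $\eta_{i,r-1}$, and from the fact that the residues of $\epsilon_j\omega_j$ have valuation at least $-s-1$. Define
$$g_v=\sum_{i=1}^{p-1}\frac{t^i\rho_{v,i}^p}{(t-t_v)^p},\qquad\operatorname{val}g_v>-q.$$
The polar part of $F$ is $F^-=\sum_vg_vv+t^2\Xi^p$. Hence $\operatorname{val}\sum_vg_vv\ge-ps$. Since $\operatorname{val}\lambda^p=2q-o(q)$, only the term $i=1$ of $g_v$ contributes to $\lambda^pg_v^2$ in valuation below $q/2$. Therefore
$$F^-\equiv\sum_{v\in S}\Big(g_v-\frac{\lambda^p}2g_v^2\Big)v\pmod{\pi^{p^2K}}.\tag{7}$$

**Passage to characteristic zero.** Let $\mathcal O=W[\zeta_p][\pi]$, with $\lambda=\zeta_p-1=[u]\pi^M$. Then $\mathcal O/p=k[\pi]/\pi^e$. Lift $t_v$, $\pi^h\rho_{v,i}$ and the coefficients of $Q$ from this quotient to $\mathcal O$, and define $g_v$ by the same formula. Represent the coordinates $v_i$ by integers in $[0,p)$. Consider the Kummer cover
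$$y_i^p=\prod_{v\in S}(1+\lambda^pg_v)^{v_i}=1+\lambda^p\tilde F_i\qquad(1\le i\le r).$$
With $\sigma_i=\sum_vv_ig_v$, we have
$$\tilde F_i=\sigma_i+\frac{\lambda^p}2\Big(\sigma_i^2-\sum_vv_ig_v^2\Big)$$
up to terms of Gauss valuation at least $q-o(q)$. The term $\lambda^p\sigma_i^2$ has valuation at least $2q-o(q)$. Passing between the two characteristics introduces errors of valuation at least $e-q\ge q/3-o(q)$. So by (7), $\tilde F$ is integral and
$$\tilde F\equiv F^-\pmod{\pi^{p^2K}}.\tag{8}$$

Put $y_i=1+\lambda w_i$. Then $w^p-w\equiv\tilde F\pmod\lambda$, and $v\in G$ acts by $w\mapsto w+v$ modulo $\lambda$. Let $\Lambda$ be the normalization of $\mathcal O[[t]]$ in the cover. Then $\Lambda/\pi$ is a domain, and its fraction field is the extension defined by $f_\xi$.

In this situation the different criterion ([GM], I.3.4) says that the degree of the generic different is at least that of the different of the normalized special fibre, and that equality implies $\Lambda=\mathcal O[[Z]]$. The special different has degree $q(q-1)$. The generic branch points are among the zeros of the $L$ polynomials $(t-t_v)^p(1+\lambda^pg_v)$, each monic of degree $p$. So the generic different has degree at most $pL(q-h)=q(q-1)$. Hence $\Lambda=\mathcal O[[Z]]$. ∎

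### 3.6. The liftings modulo $\pi^K$

Modulo $\pi^K$, all these liftings belong to one polynomial family with few parameters.

**Proposition 3.8.** *There are variables $x=(x_1,\dots,x_{2r+s+K})$ and series $\Phi_v^\circ\in k[\xi,x][[z]]$, for $v\in G$, with the following properties.*

i. *The coefficient of $z^i$ has degree at most $3q(i+1)$.*

ii. *At $x=0$, these series define the generic member.*

iii. *For $\xi\in\Sigma$, the lifting of Proposition 3.7 is given modulo $\pi^K$, in a suitable coordinate, by evaluating them at $\xi$ and at some $x\equiv0\pmod\pi$.*

*Proof.* Keep the notation of the preceding proof. Let $\mathcal L$ be the $\pi$-adic completion of $\Lambda[1/t]$. Call an element of $\mathcal L/\pi^j$ *regular* if it lies in $\Lambda/\pi^j$.

**A regular function.** We claim that $\langle w,Q^p\rangle$ is regular modulo $\pi^{p^2K}$. Put $\operatorname{Log}(1+Y)=Y-Y^2/2$ and
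$$g=\lambda^{-1}\sum_iQ_i^p\operatorname{Log}y_i.$$
Then $g\equiv\langle w,Q^p\rangle\pmod{\lambda\mathcal L}$. The function $g$ is meromorphic on the $Z$-disc, with poles only above the $t_v$.

Fix $v\in S$. Over an algebraic closure, the preimage of the disc $|t-t_v|\le|\pi|^2$ is a disjoint union of closed discs. Let $D$ be one of them. Choose an index $l$ and integers with $\alpha v_l+\beta p=1$, and put $y=y_l^\alpha(1+\lambda^pg_v)^\beta$. The function $y^p/(1+\lambda^pg_v)$ is a unit on $D$. Consequently $(t-t_v)y$ and all $y_i'=y_iy^{-v_i}$ are holomorphic on $D$.

For the Gauss valuation of $D$, every $\lambda^pg_{v'}$ has valuation at least $p(h-s-3)$. So $y$, $y_i$ and $y_i'$ are congruent to $1$ modulo $\pi^{h-s-3}$, and
$$\operatorname{Log}y_i\equiv v_i\operatorname{Log}y+\operatorname{Log}y_i'\pmod{\pi^{3(h-s-3)}}.$$
Modulo $p$, the polynomial $\sum_iv_iQ_i^p\equiv Q_v^p$ is divisible by $(t-t_v)^2$, and $(t-t_v)^2\operatorname{Log}y$ is holomorphic. Hence $g$ differs from a holomorphic function on $D$ by a function of valuation at least $h-2s-7>p^2K$.

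The sum of the principal parts of $g$ in $D$ satisfies the same bound, since a nonzero proper fraction over the residue field is not a polynomial. Its norm does not increase when $D$ is enlarged to the unit disc. Summing over all $D$ proves the claim.

**A coordinate.** Work in $\mathcal L/\pi^{p^2K}=(k[\pi]/\pi^{p^2K})((Z))$. By (8), after adding to $w$ a vector of power series in $t$, we have $w^p-w=F$. Put $z_j=\langle w,Q^{p^j}\rangle$. Then $v$ acts by $z_j\mapsto z_j+Q_v^{p^j}$, and
$$z_0^p=z_1+\phi_0+t^2\psi^p,\qquad z_j^p=z_{j+1}+\phi_j\quad(1\le j<r).\tag{9}$$
Since $z_1$ is regular, so are $z_2,\dots,z_r$.

Write $\prod_{v\in G}(Y-Q_v)=Y^q-\sum_{j<r}D_jY^{p^j}$. Each $D_j$ is homogeneous in $Q$ of degree at least $q-h$, and
$$z_r=\sum_{j<r}D_jz_j.\tag{10}$$
The polynomial $\phi_{r-1}-t\eta^p$ is divisible by $t^{q-h}$. Put
$$E=\eta^{-p}(z_r+\phi_{r-1}-t\eta^p),\qquad z=z_0-\eta^{-2}z_{r-1}^2\psi.$$
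Then $(z_{r-1}/\eta)^p=t+E$, and therefore
$$z^p=z_1+\phi_0-(2t+E)E\psi^p.\tag{11}$$

If the $p$-th power of an element is regular modulo $\pi^{pj}$, the element is regular modulo $\pi^j$. By (6) and (9), $t^{s+pK}z_0$ is thus regular modulo $\pi^{pK}$. Modulo $\pi^{pK}$, equation (10) now shows that $E$ is a regular multiple of $t^{q-h-2pK-s}$, while $\psi^p$ has a pole of order at most $p(s+K)$. By (11), $z$ is regular modulo $\pi^K$.

Modulo $\pi$, the $w_i$ have $t$-adic valuation greater than $-h$. So $z_r$ and $E$ have valuation at least $q-2h$. By (9) and (11), the elements $z_{r-1},\dots,z_1,z$ have valuations $1/p,\dots,1/h,1/q$. Hence $z$ is a coordinate of $\Lambda/\pi^K$. The action is
$$v(z)=z+Q_v-\eta^{-2}\psi\,(2z_{r-1}+Q_v^h)\,Q_v^h.\tag{12}$$
The identities (9)–(12) and the computation of valuations also hold for the generic member, with $\pi=0$.

**Universal formulas.** Modulo $\pi^K$, we can write
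$$Q=x'+(a(\xi)+x'')t+A,\qquad\psi=\psi^\circ+\sum_{i<s+K}x_i'''t^{-i-1},$$
with $x=(x',x'',x''')\equiv0\pmod\pi$. Now regard $\xi$ and $x$ as indeterminates. Delete from $D_j$ and $Q_v^h$ the monomials of degree at least $K$ in $x'$; they vanish in both situations ii and iii.

Substitute $z_0=z+\eta^{-2}z_{r-1}^2\psi$ in (10). Then $z_r$, $E$ and $E\psi^p$ become polynomials in $\xi,x,z,z_1,\dots,z_{r-1}$ with coefficients in $t^2k[[t]]$. Equation (11) and the last $r-1$ equations of (9) form a system in the unknowns $t,z_1,\dots,z_{r-1}$. It has no constant term, and its linear part is an invertible matrix over $k$. Its other coefficients have degree at most $3q$ in $(\xi,x)$.

The formal implicit function theorem gives a solution in $zk[\xi,x][[z]]$. By induction, its coefficient of $z^i$ has degree at most $3q(i-1)$. By uniqueness of solutions in the maximal ideal, it specializes to the actual series in situations ii and iii. Substituting it in (12) defines $\Phi_v^\circ$. ∎

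### 3.7. Interpolation

**Lemma 3.9.** *Let $A$ be an artinian local ring with $\mathfrak m^N=0$, where $N\le q^2$. Let $\Phi_v\in A[[z]]$ lift the series of a local action of $G$ with the single jump $q-1$. If $\Phi_v\circ\Phi_w\equiv\Phi_{v+w}\pmod{z^{q^5}}$ for all $v,w$, then the action lifts to $A$.*

*Proof.* The different has exponent less than $q^2$, so some element $\theta$ with a pole of order at most $q^2$ has trace $1$. Averaging with $\theta$ shows that every $2$-cocycle with values in $z^j\Theta$ is the coboundary of a cochain with values in $z^{j-q^2}\Theta$.

Suppose that all differences $\Phi_v\circ\Phi_w-\Phi_{v+w}$ lie in $\mathfrak m^iz^jA[[z]]$. They define a cocycle with values in $z^j\Theta\otimes\mathfrak m^i/\mathfrak m^{i+1}$. Correct the $\Phi_v$ by elements of $\mathfrak m^iz^{j-q^2}A[[z]]$ to remove it. Substituting a series with constant term in $\mathfrak m$ lowers the $z$-adic order by at most $N$. So the new differences lie in $\mathfrak m^{i+1}z^{j-q^2-N}A[[z]]$. After fewer than $N$ steps they vanish, and $q^5>N(q^2+N)$ allows this many steps. ∎

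**Proposition 3.10.** *Let $n=q/T^{10}$. The generic member lifts to an artinian ring in which $p^n\ne0$.*

*Proof.* Put $N=ne+1$ and $B=q^5$. Then $N\le q^2$ and $N/K\le2K+1$. Lift the coefficients $\Phi^\circ_{v,i}$ of $\Phi_v^\circ$ to $W[\xi,x]$, keeping their degrees. With new variables $Y_{v,i}$, put
$$\Phi_v=\sum_{i<2B}(\Phi^\circ_{v,i}+Y_{v,i})z^i.$$
Let $I\subset W[\xi,x,Y]$ be generated by

- the coefficients of $z^i$, for $i<B$, in all $\Phi_v\circ\Phi_w-\Phi_{v+w}$;
- the monomials $p^ix^\alpha Y^\beta$ with $ie+|\alpha|+K|\beta|\ge N$.

By Proposition 3.8, each point of $\Sigma$ gives a homomorphism
$$W[\xi,x,Y]/I\longrightarrow\mathcal O/\pi^N.\tag{13}$$
It sends $\xi$ to a lift of that point, $x$ into $\pi\mathcal O$ and $Y$ into $\pi^K\mathcal O$. Truncating the true action at $z^{2B}$ is harmless, because $B\ge N$. Note that $p^n\ne0$ in $\mathcal O/\pi^N$.

As a $W[\xi]$-module, the source of (13) is generated by the monomials $x^\alpha Y^\beta$ with $|\alpha|+K|\beta|<N$. Their number $\mathcal N$ satisfies
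$$\mathcal N\le N^{2r+s+K}(2qB+1)^{N/K},\qquad\text{so}\qquad\log\mathcal N=O(Kr).$$
The module of relations has full rank, and is generated by vectors whose entries have degree $q^{O(1)}$ in $\xi$.

Suppose that $p^n$ vanishes after tensoring with the discrete valuation ring $W[\xi]_{(p)}$. Over this ring, some $\mathcal N$ of the generating relations form a basis of all relations. Write their determinant as $p^j\Psi$, with $\Psi\in W[\xi]$ not divisible by $p$. Cramer's rule gives $\Psi p^n\in I$. By (13), the reduction of $\Psi$ vanishes on $\Sigma$. But
$$\log\deg\Psi=O(Kr)=o(q/T^4),$$
contradicting Proposition 3.6.

Hence $p^n$ remains nonzero over $W[\xi]_{(p)}$, and over its faithfully flat extension $W(k')$. The resulting ring is artinian and local, with residue field $k'$ and $\mathfrak m^N=0$. Modulo $\mathfrak m$, the $\Phi_v$ are the truncated series of the generic member. Complete them with arbitrary lifts of the omitted coefficients and apply Lemma 3.9. ∎

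*Proof of Theorem 2.1b.* Given a large $m$, choose $\ell$ with $p^{\ell-4}<\lfloor\log_pm\rfloor\le p^{\ell-3}$. Let $r$ be the largest multiple of $\kappa$ not exceeding $\log_pm$. Then $m/T\le q\le m$ and $T=(\log m)^{O(1)}$. The generic member has conductor $q-1$. By Propositions 3.4 and 3.10, its versal ring has characteristic $p^n$ with $n>q/T^{10}\ge m/T^{11}$. ∎

This completes the proofs of Theorems 2.1 and 1.1.

## 4. Corollaries, remarks and open questions

**Corollary 4.1.** *A pair $(X,G)$ of conductor at most $m$ lifts to characteristic zero if and only if it lifts to some artinian ring in which $p^{2r_m(mr_m+1)}\ne0$.*

This restates Theorem 1.1a. Over quotients of discrete valuation rings, Lemma 3.1 gives the threshold $|G|^2$. Over general artinian rings no power of $|G|$ suffices.

**Corollary 4.2.** *For odd $p$, there are pairs $(X,G)$, with $G$ elementary abelian of arbitrarily large order, that lift to an artinian ring of characteristic $p^n$ with $n\ge|G|/(\log|G|)^{O(1)}$, but to no quotient $V/\mathfrak a$ in which $|G|^2\ne0$.*

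*Proof.* Combine Propositions 3.4 and 3.10 with Lemma 3.1. ∎

**Remark 4.3.** The examples can be taken over $\overline{\mathbf F}_p$. Curves of a given genus at least $2$ with a $G$-action form a Deligne–Mumford stack of finite type over $\mathbf Z$, whose completed local rings are the $R(X,G)$. The condition $\nu=p^n$ is locally closed and the bound on the conductor is constructible, so they hold together at some closed point.

**Remark 4.4.** Cornelissen and Mézard [CM] and Cornelissen [Co] asked for actions with $\nu=p^n$ and $1<n<\infty$. In [Co] it is also asked whether $p^2$ is the critical characteristic for every action. Theorem 1.1 shows that, for odd $p$, the critical characteristic for conductor at most $m$ is $p^{m^{1+o(1)}}$. For $m=1$ the result of [CM] is more precise than ours, and also describes the versal rings.

**Remark 4.5.** Several ingredients of the construction come from earlier work on liftings. The degeneration of Kummer to Artin–Schreier equations is that of Sekiguchi, Oort and Suwa [SOS]. Splitting a branch point in characteristic $p$ before lifting is the method used by Pop [Po]. Liftings of elementary abelian actions were studied by Matignon [Mat] and Pagot [Pa], and through Moore determinants by Matignon, Pagot and Turchetti [MPT]; our configuration $a=c^p$ is modelled on Matignon's examples. The additional point here is that the quadratic term in (7) depends on the choice of inertia generators, and there are exponentially many such choices.

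**Remark 4.6.** Three questions are left open.

1. We do not know whether the logarithmic factors can be removed, that is, whether $n_p(m)\asymp m$.
2. Our lower bound does not cover $p=2$, where $G$ has only one transversal. The upper bound holds for all $p$.
3. The method estimates the largest finite value of $\nu$. It does not show that every power of $p$ occurs.
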